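\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\kM}{\mathfrak{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}[1]{[\![#1]\!]}
\newcommand{\clqed}{\hfill$\dashv_{\text{\scriptsize claim}}$}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\law}{law}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
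\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Keisler randomizations and the strict order property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a complete theory, discrete or continuous, and let $T^R$ be its Keisler
randomization. We prove that $T^R$ has the strict order property if and only if $T$ does,
which answers a question of Ben Yaacov. We also prove that randomization preserves NSOP$_n$
for every $n\geq 3$. Both results rest on a derandomization theorem: the joint law of two terms
of an indiscernible sequence in $T^R$ is an average of types, each read off from an
indiscernible sequence of tuples in $T$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Kei}, Keisler associated to a first-order theory $T$ a theory whose models consist of
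random elements of models of $T$. Ben Yaacov and Keisler \cite{BYK} recast it as a continuous
theory $T^R$, and Ben Yaacov \cite{BYRV} extended the construction to continuous $T$. A basic
problem is to decide which dividing lines survive the passage from $T$ to $T^R$. Stability does
\cite{BYK,BYRV}, as do NIP \cite{BYVC} and $k$-dependence \cite{ChTo}. Simplicity does not,
since $T^R$ has TP$_2$ as soon as $T$ has the independence property \cite{BYRV}. After proving
this, Ben Yaacov asked what happens to the strict order property (SOP), the other half of
Shelah's dichotomy for unstable theories.

\begin{question}[{\cite[Section 4]{BYRV}}]\label{ques:BY}
$~$
\begin{enumerate}[$(a)$]
\item If $T$ has the independence property, must $T^R$ have SOP?
\item Or is it instead the case that $T^R$ is NSOP whenever $T$ is?
\end{enumerate}
\end{question}

Preservation of stability gives $(b)$ for NIP theories. Ben Yaacov, Chernikov and Ramsey have
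announced that randomization preserves NSOP$_1$, which gives $(b)$ for NSOP$_1$ theories and a
negative answer to $(a)$. We know this result only as an announcement, and we do not use it. To
our knowledge, $(b)$ has otherwise remained open. Our first main result answers it in full.

\begin{theorem}\label{thm:SOP}
A complete theory $T$, discrete or continuous, has SOP if and only if $T^R$ has SOP.
\end{theorem}

Here SOP is meant on both sides in the sense of continuous logic, where the order is given by a
definable predicate (Definition \ref{def:SOP}). For discrete $T$ one can also read Question
\ref{ques:BY} with formulas in place of definable predicates, so that SOP for $T$ has its
classical meaning. The answer is the same (Theorem \ref{thm:discrete}).

The second main result concerns Shelah's hierarchy of strong order properties \cite{Sh}. For
discrete theories the levels SOP$_1$, SOP$_2$ and SOP$_3$ coincide, by Mutchnik \cite{Mu} and
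Chernikov \cite{Ch}, so the hierarchy begins at $n=3$.

\begin{theorem}\label{thm:SOPn}
Let $n\geq 3$. A complete theory $T$, discrete or continuous, has SOP$_n$ if and only if $T^R$
has SOP$_n$.
\end{theorem}

The general aim of reducing random objects to types comes from the recent work of Conant, Gannon and Hanson
\cite[Section 4]{CGH} on generically stable measures. They transfer a statement from constant
parameters to random parameters by noting that it is affine in the law of the parameters, and
then showing that in an extreme symmetric law the parameter is just a type. The estimate behind
this is a second-moment computation of Hewitt and Savage \cite{HS}.

In our problem the randomness sits in the indiscernible sequence itself, and an extreme law need
not be a type (consider an i.i.d.\ sequence). The remedy is to pass to sequences of tuples and to
record only how \emph{different} coordinates of different terms are related. For the resulting
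convex set, the extreme points are types once more (Corollary \ref{cor:extreme}). Theorem
\ref{thm:SOPn} follows quickly, since the existence of a cycle is a closed convex condition.
Theorem \ref{thm:SOP} needs a further argument. In an NSOP theory, an edge of an indiscernible
sequence may be reversible only by iterating compositions and limits, and this process has to
be carried out measurably.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes notation and defines the order properties. The derandomization
theorem (Theorem \ref{thm:derandom}) is proved in Section \ref{sec:derandom}. We deduce Theorem
\ref{thm:SOPn} in Section \ref{sec:SOPn} and Theorem \ref{thm:SOP} in Section \ref{sec:SOP};
these two sections are independent of each other. Section \ref{sec:more} treats the classical
strict order property and lists some examples.

\subsection*{AI Acknowledgment}
This paper, including its proofs, was written by an AI model.

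\section{Randomizations and order properties}\label{sec:prelim}

Throughout, $T$ is a complete $\cL$-theory whose models have at least two elements. We fix
monster models $\cU\models T$ and $\cC\models T^R$. For a possibly infinite tuple of variables
$x$, we write $S_x$ for the space of types of $T$ over $\emptyset$, and $\kM_x$ for the compact
convex set of Radon probability measures on $S_x$, with the weak$^*$ topology. Types are
identified with Dirac measures. A \emph{definable predicate} is a continuous real-valued function
on a type space. The letters $x,y,z$ denote tuples of the same shape, and $q^{\op}$ is the result
of exchanging $x$ and $y$ in a type or measure $q$.

For each $\cL$-formula $\varphi(x)$, the theory $T^R$ has a formula $\Eb[\varphi(x)]$ giving the
expected value of $\varphi$ at a random tuple. We use the following description of its types
\cite[Theorem 3.32]{BYRV}. The case of infinite tuples follows by taking inverse limits.

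\begin{fact}\label{fact:law}
For a tuple $f$ from the main sort of $\cC$, there is a unique $\law(f)\in\kM_x$ such that
$\Eb[\varphi(f)]=\int\varphi\,d\law(f)$ for all $\cL$-formulas $\varphi(x)$. The map
$\tp(f)\mapsto\law(f)$ is a homeomorphism from the space of $x$-types of $T^R$ onto $\kM_x$.
\end{fact}

In particular, if $(a_i)$ is indiscernible in $\cU$, then the constant random elements with
values $a_i$ form an indiscernible sequence in $\cC$.

\begin{definition}\label{def:SOP}
A theory has \textbf{SOP} if there are a definable predicate $\rho(x,y)\geq 0$ in at most
countably many variables, an $\epsilon>0$, and a sequence $(a_i)_{i<\omega}$ such that
\begin{enumerate}[$(1)$]
\item $\rho(x,x)=0$ and $\rho(x,z)\leq\rho(x,y)+\rho(y,z)$ hold identically;
\item $\rho(a_i,a_j)=0$ and $\rho(a_j,a_i)\geq\epsilon$ for all $i<j$.
\end{enumerate}
\end{definition}

This is the notion from \cite{BYRV}, stated so as not to depend on a choice of connectives. By
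Ramsey's theorem and compactness, the sequence may be taken indiscernible.

\begin{definition}\label{def:admit}
Let $D=(V,\to)$ be a directed graph without loops. A theory \textbf{admits $D$} if, for every
indiscernible sequence of tuples $(a_i)_{i<\omega}$, there is a family $(b_v)_{v\in V}$ with
$b_ub_v\equiv a_0a_1$ whenever $u\to v$. For $n\geq 3$, a theory is \textbf{NSOP$_n$} if it
admits the directed $n$-cycle.
\end{definition}

For discrete theories, compactness shows that this agrees with Shelah's definition \cite{Sh}:
no formula has an infinite chain but no $n$-cycle. See \cite{CoTe} for the continuous setting.

\begin{remark}\label{rem:aux}
The theory $T^R$ also has an auxiliary sort of $[0,1]$-valued random variables, which we may
ignore. Indeed, let $r>0$ be a distance attained in $\cU$. Using binary expansions, every element
of this sort can be written as $\sum_{n\geq 1}2^{-n}\min(1,d(f_n,g_n)/r)$, computed pointwise,
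with $f_n,g_n$ in the main sort. So the auxiliary sort is the image of a countable power of the
main sort under a definable map. A witness to SOP, or to the failure of admitting $D$, can be
lifted along this map and then made indiscernible again. From now on, all tuples from $\cC$ lie
in the main sort.
\end{remark}

We will need a version of SOP that does not mention predicates. For closed $C\subseteq S_{xy}$,
set
\[
C\circ C=\{t|_{xz}: t\in S_{xyz},\ t|_{xy}\in C,\ t|_{yz}\in C\},
\]
viewed again as a subset of $S_{xy}$. It is closed by compactness. Call $C$ \textbf{transitive}
if $C\circ C\subseteq C$. We use the following theorem of Nachbin \cite[Chapter I]{Nac}. It is
usually stated for partial orders, and extends to preorders by passing to the quotient.

\begin{fact}\label{fact:nachbin}
Let $\leq$ be a preorder with closed graph on a compact Hausdorff space $X$. If
$q_1\not\leq q_0$, then there is a continuous order-preserving $\psi\colon X\to[0,1]$ with
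$\psi(q_1)>\psi(q_0)$.
\end{fact}

\begin{lemma}\label{lem:closedSOP}
Suppose $T$ is NSOP. Let $(a_i)_{i<\omega}$ be an indiscernible sequence of countable tuples and
let $p=\tp(a_0,a_1)$. Then every closed transitive set $C\subseteq S_{xy}$ containing $p$ also
contains $p^{\op}$.
\end{lemma}

\begin{proof}
Suppose $p^{\op}\notin C$. For $q,q'\in S_{zx}$, declare $q\leq q'$ if either $q=q'$, or there
are $c,a,a'$ with $\tp(c,a)=q$, $\tp(c,a')=q'$ and $\tp(a,a')\in C$. This relation is closed by
compactness. It is transitive by homogeneity of $\cU$ and transitivity of $C$.

Let $q_0=\tp(a_1,a_0)=p^{\op}$ and $q_1=\tp(a_1,a_1)$. Since $p\neq p^{\op}$, we have
$q_0\neq q_1$. If $c,a,a'$ witnessed $q_1\leq q_0$, then $c=a$, and so $p^{\op}=\tp(a,a')\in C$.
Hence $q_1\not\leq q_0$. Let $\psi(z,x)$ be given by Fact \ref{fact:nachbin}, and set
\[
\rho(x,y)=\sup_z\max\big(0,\psi(z,x)-\psi(z,y)\big).
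\]
This definable predicate satisfies Definition \ref{def:SOP}$(1)$. As
$\tp(c,a_0)\leq\tp(c,a_1)$ for all $c$, we have $\rho(a_0,a_1)=0$. Taking $z=a_1$ gives
$\rho(a_1,a_0)\geq\psi(q_1)-\psi(q_0)>0$. So $T$ has SOP, a contradiction.
\end{proof}

\section{From indiscernible sequences in $T^R$ to types in $T$}\label{sec:derandom}

Fix a tuple of variables $x$ and a finite set $V$ with $|V|\geq 2$. Let $E_V$ be the compact
space of types of indiscernible sequences $(A_s)_{s<\omega}$ in $\cU$, where each
$A_s=(A_s(v))_{v\in V}$ is a $V$-indexed family of $x$-tuples. For $u,v\in V$, define a
continuous map $\pi_{uv}\colon E_V\to S_{xy}$ by
\[
\pi_{uv}\big(\tp((A_s)_{s<\omega})\big)=\tp(A_0(u),A_1(v)).
\]

\begin{theorem}\label{thm:derandom}
Let $(f_i)_{i<\omega}$ be an indiscernible sequence of $x$-tuples in $\cC$, and let
$\lambda=\law(f_0,f_1)$. Then there is a Radon probability measure $m$ on $E_V$ such that
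$(\pi_{uv})_*m=\lambda$ for all distinct $u,v\in V$.
\end{theorem}

\begin{remark}
The restriction to $u\neq v$ cannot be dropped. Suppose the $f_i$ are independent and uniformly
distributed on two constants. An indiscernible sequence in $\cU$ with values among these
constants is constant, whereas $f_0\neq f_1$ with probability $1/2$. In this example, $m$ chooses
a value independently for each $v\in V$ and repeats it forever.
\end{remark}

We begin with two probabilistic lemmas. We write $\bP$ and $\bE$ for ordinary probability and
expectation. A sequence or array of random variables indexed by a linear order is
\emph{spreadable} if the law of its restriction to a finite set of indices, listed in increasing
order, depends only on the size of that set. The following is the theorem of de Finetti and
Ryll-Nardzewski \cite[Theorem 1.1]{Kal}.

\begin{fact}\label{fact:definetti}
Let $(\zeta_i)_{i<\omega}$ be a spreadable sequence with values in a compact metrizable space
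$Z$. Then there is a random Borel probability measure $\nu$ on $Z$ such that, for every $n$, the
law of $(\zeta_0,\ldots,\zeta_{n-1})$ is $\bE[\nu^n]$.
\end{fact}

The first lemma is a special case of Kallenberg's extension of the Aldous--Hoover theorem to
spreadable arrays (see \cite[Chapter 7]{Kal}). We give a direct proof. Its main step is an analogue of the
Hewitt--Savage estimate used in \cite{CGH}, applied once in each of two indices.

\begin{lemma}\label{lem:counting}
Let $(X_{ij})_{i<j\in\Q}$ be a spreadable array with values in a finite set $\Gamma$. Then there
are a compact metrizable space $Z$, a random Borel probability measure $\nu$ on $Z$, and Borel
functions $W_\gamma\colon Z^2\to[0,1]$ with $\sum_{\gamma\in\Gamma}W_\gamma=1$, such that the
following holds. For any finite $F\subseteq\Q$, any set $B$ of increasing pairs from $F$, and any
$(c_{ij})\in\Gamma^B$,
\[
\bP\big(X_{ij}=c_{ij}\text{ for all }(i,j)\in B\big)
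=\bE\int\prod_{(i,j)\in B}W_{c_{ij}}(z_i,z_j)\,d\nu^F.
\]
\end{lemma}

\begin{proof}
Let $J=\Q\cap(0,1)$ and $O=\Q\setminus[0,1]$. By spreadability, it suffices to treat
$F\subseteq J$. For $i\in J$, let $\zeta_i$ be the restriction of the array to $O\cup\{i\}$.
After renaming $i$ to a fixed symbol, all the $\zeta_i$ take values in one compact metrizable
space $Z$, and they form a spreadable sequence. Let $\nu$ be given by Fact \ref{fact:definetti}
for an increasing subsequence.

The law of $(\zeta_i,\zeta_j,X_{ij})$ is the same for all $i<j$ in $J$. So we can choose Borel
functions $W_\gamma\geq 0$ with sum $1$ such that, for all such $i<j$,
\[
\bP(X_{ij}=\gamma\mid\zeta_i,\zeta_j)=W_\gamma(\zeta_i,\zeta_j).
\]
Fix $\gamma$, and set $Y_{ij}=\mathbf{1}_{X_{ij}=\gamma}-W_\gamma(\zeta_i,\zeta_j)$. Note that
$|Y_{ij}|\leq 1$.\medskip

\noindent\textit{Claim 1.} If $i'<i<j<j'$ are in $J$, then
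$\bE[Y_{ij}Y_{i'j}Y_{ij'}Y_{i'j'}]=0$.

\noindent\textit{Proof.} Choose rationals $s\in(i',i)$ and $t\in(j,j')$, and let
$O'=\Q\setminus[s,t]\supseteq O$. Let $\cG$ be the $\sigma$-algebra generated by the entries
indexed in $O\cup\{i,j\}$ other than $X_{ij}$, and define $\cG'\supseteq\cG$ in the same way from
$O'$. Thus $\cG$ is generated by $\zeta_i$ and $\zeta_j$. There is an order isomorphism
$O\cup\{i,j\}\to O'\cup\{i,j\}$ fixing $i$ and $j$. Hence $\bP(X_{ij}=\gamma\mid\cG)$ and
$\bP(X_{ij}=\gamma\mid\cG')$ have the same $L^2$-norm. The first is an orthogonal projection of
the second, so they are equal. In other words, $\bE[Y_{ij}\mid\cG']=0$. The other three factors
are $\cG'$-measurable, since $i',j'\in O'$.\clqed\medskip

\noindent\textit{Claim 2.} Let $i<j$ be in a finite set $F\subseteq J$. Let $G$ and $H$ be
measurable functions, bounded by $1$, of the array restricted to $O\cup F\setminus\{j\}$ and to
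$O\cup F\setminus\{i\}$, respectively. Then $\bE[Y_{ij}GH]=0$.

\noindent\textit{Proof.} Fix $n\geq 1$. Choose distinct $i_1,\ldots,i_n$ and $j_1,\ldots,j_n$ so
close to $i$ and $j$, respectively, that replacing $(i,j)$ by any $(i_a,j_b)$ preserves the order
on $O\cup F$. This replacement turns $G$ into a variable $G_a$ depending only on $a$, and $H$ into
a variable $H_b$ depending only on $b$. Write $Y^{ab}$ for $Y_{i_aj_b}$. By spreadability,
$\bE[Y_{ij}GH]=\bE[\Sigma]$, where $\Sigma=n^{-2}\sum_{a,b}Y^{ab}G_aH_b$. Cauchy--Schwarz in $a$
gives
\[
\Sigma^2\leq\frac1n\sum_a\Big(\frac1n\sum_bY^{ab}H_b\Big)^2
=\frac1{n^2}\sum_{b,b'}H_bH_{b'}\cdot\frac1n\sum_aY^{ab}Y^{ab'},
\]
and Cauchy--Schwarz in $(b,b')$ then gives
\[
\Sigma^4\leq\frac1{n^4}\sum_{a,a',b,b'}Y^{ab}Y^{ab'}Y^{a'b}Y^{a'b'}.
\]
By Claim 1, the terms with $a\neq a'$ and $b\neq b'$ have expectation $0$. There are at most
$2n^3$ other terms. So $\bE[\Sigma]^4\leq\bE[\Sigma^4]\leq 2/n$, and $n$ was
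arbitrary.\clqed\medskip

Now consider $\bE\prod_{(i,j)\in B}\mathbf{1}_{X_{ij}=c_{ij}}$, and replace the indicators by the
corresponding $W_{c_{ij}}(\zeta_i,\zeta_j)$ one at a time. When we treat the pair $(i,j)$, every
other factor omits $i$ or omits $j$. So, by Claim 2, the expectation does not change. We arrive
at $\bE\prod_{(i,j)\in B}W_{c_{ij}}(\zeta_i,\zeta_j)$, and the choice of $\nu$ finishes the proof.
\end{proof}

A single pair $i<j$ shows only one direction of an edge. The next lemma uses the kernels
$W_\gamma$ to choose a color for both directions of every edge on $V$, and then finds this
coloring repeated along the array. Let $V^{(2)}$ be the set of ordered pairs of distinct elements
of $V$. Fix a linear order on $V$, and identify $\omega\times V$, ordered lexicographically, with
$\omega\subseteq\Q$.

\begin{lemma}\label{lem:blowup}
Let $(X_{ij})$ be as in Lemma \ref{lem:counting}. Then there is a probability distribution $P$ on
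the set of colorings $c\colon V^{(2)}\to\Gamma$ with the following properties.
\begin{enumerate}[$(a)$]
\item For each $(u,v)\in V^{(2)}$, the law of $c_{uv}$ under $P$ is the law of $X_{01}$.
\item If $P(c)>0$ and $N\geq 1$, then with positive probability
\[
X_{(s,u),(t,v)}=c_{uv}\quad\text{for all $s<t<N$ and all $(u,v)\in V^{(2)}$}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Z$, $\nu$ and $W_\gamma$ from Lemma \ref{lem:counting}. For a coloring $c$, set
\[
K_c((z_v)_{v\in V})=\prod_{(u,v)\in V^{(2)}}W_{c_{uv}}(z_u,z_v)
\quad\text{and}\quad P(c)=\bE\int K_c\,d\nu^V.
\]
Since $\sum_\gamma W_\gamma=1$, this is a probability distribution, and the $P$-probability that
$c_{uv}=\gamma$ is $\bE\int W_\gamma\,d\nu^2=\bP(X_{01}=\gamma)$. This proves $(a)$.

For $(b)$, identify $N$ with $\{0,\ldots,N-1\}$. The probability in question is
\begin{align*}
\bE\int\prod_{s<t<N}\ \prod_{(u,v)\in V^{(2)}}W_{c_{uv}}(z_{s,u},z_{t,v})\,d\nu^{N\times V}
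&\geq\bE\int\prod_{\sigma\colon V\to N}K_c\big((z_{\sigma(v),v})_{v\in V}\big)\,d\nu^{N\times V}\\
&\geq\bE\Big[\Big(\int K_c\,d\nu^V\Big)^{N^{|V|}}\Big]\ \geq\ P(c)^{N^{|V|}}.
\end{align*}
The first inequality holds because every factor on the left occurs on the right, and all factors
lie in $[0,1]$. The second is the usual convexity argument for blow-ups (cf.\ \cite{Erd}). For a
fixed $v$, integrating out $z_{0,v},\ldots,z_{N-1,v}$ produces an $N$-th power, which Jensen's
inequality moves outside the remaining integrals; we do this for each $v$ in turn. The third
inequality is Jensen's again.
\end{proof}

We now return to model theory, starting with a finite form of Theorem \ref{thm:derandom}.

\begin{lemma}\label{lem:finite}
Let $\lambda$ be as in Theorem \ref{thm:derandom}, and let $\cQ$ be a finite Borel partition of
$S_{xy}$. Then there are a probability distribution $P$ on the colorings
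$c\colon V^{(2)}\to\cQ$ and, for each $c$ with $P(c)>0$, a type $e_c\in E_V$, such that for all
$(u,v)\in V^{(2)}$:
\begin{enumerate}[$(a)$]
\item $P(\{c:c_{uv}=Q\})=\lambda(Q)$ for every $Q\in\cQ$;
\item $\pi_{uv}(e_c)$ lies in the closure of $c_{uv}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stretch $(f_i)$ to an indiscernible sequence indexed by $\Q$. Its law is a probability measure on
the type space of $T$ in the variables $(x_i)_{i\in\Q}$. On this probability space, let
$X_{ij}(q)$ be the cell of $\cQ$ containing $q|_{x_ix_j}$. By indiscernibility, this array is
spreadable. Let $P$ be given by Lemma \ref{lem:blowup}, so that $(a)$ holds.

Suppose $P(c)>0$. An event of positive probability is nonempty, so for each $N$ there are
$A_0,\ldots,A_{N-1}$ in $\cU$ with $\tp(A_s(u),A_t(v))\in c_{uv}$ for all $s<t<N$ and
$(u,v)\in V^{(2)}$. By Ramsey's theorem and compactness, there is an indiscernible sequence
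satisfying the same conditions with each $c_{uv}$ replaced by its closure. Let $e_c$ be its type.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:derandom}}}]
For each finite Borel partition $\cQ$, let $m_\cQ=\sum_cP(c)\delta_{e_c}$, using Lemma
\ref{lem:finite}. Suppose $g\colon S_{xy}\to\mathbb{R}$ is continuous and varies by at most
$\epsilon$ on each cell of $\cQ$. Then the same holds on the closures of the cells, and so
\[
\Big|\int g\circ\pi_{uv}\,dm_\cQ-\int g\,d\lambda\Big|\leq\epsilon
\quad\text{for all }(u,v)\in V^{(2)}.
\]
Order the partitions by refinement. Any weak$^*$ cluster point $m$ of the net $(m_\cQ)$ is as
required.
\end{proof}

The following reformulation is not needed later. It is the counterpart of the fact about extreme
points that drives the argument in \cite{CGH}.

\begin{corollary}\label{cor:extreme}
Let $\mathcal{K}$ be the set of families $(\law(F_0(u),F_1(v)))_{(u,v)\in V^{(2)}}$, where
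$(F_s)_{s<\omega}$ is an indiscernible sequence of $V$-indexed families of $x$-tuples in $\cC$.
Then $\mathcal{K}$ is compact and convex, and each of its extreme points is a family of types
$(\pi_{uv}(e))_{(u,v)\in V^{(2)}}$ for some $e\in E_V$.
\end{corollary}

\begin{proof}
It suffices to show that $\mathcal{K}$ is the image of the set of Radon probability measures on
$E_V$ under the continuous affine map $m\mapsto((\pi_{uv})_*m)$, since every extreme point of
such an image comes from a Dirac measure. Each $m$ is the law of an indiscernible sequence in
$\cC$, which gives one inclusion. For the other, apply Theorem \ref{thm:derandom} to $(F_s)$
itself, and push the resulting measure forward by keeping only the $v$-th coordinate of each
$A_s(v)$.
\end{proof}

\section{From NSOP$_n$ for $T$ to NSOP$_n$ for $T^R$}\label{sec:SOPn}

Theorem \ref{thm:SOPn} is the case of the directed $n$-cycle in the following result.

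\begin{theorem}\label{thm:admit}
Let $D=(V,\to)$ be a directed graph without loops. Then $T$ admits $D$ if and only if $T^R$
admits $D$.
\end{theorem}

\begin{proof}
By compactness, we may assume that $V$ is finite, and we may also assume $|V|\geq 2$.

Suppose $T$ admits $D$. Let $(f_i)$ be indiscernible in $\cC$ and let $\lambda=\law(f_0,f_1)$. Let
$\mathcal{A}$ be the set of families $(\theta|_{x_ux_v})_{u\to v}$, where $\theta$ ranges over the
Radon probability measures on types in the variables $(x_v)_{v\in V}$. This set is compact and
convex. By Fact \ref{fact:law}, we need to show that it contains the constant family
$(\lambda)_{u\to v}$.

Fix $e\in E_V$, realized by $(A_s)$. Since $T$ admits $D$, there are $(B_v)_{v\in V}$ with
$B_uB_v\equiv A_0A_1$ whenever $u\to v$. Set $b_v=B_v(v)$. If $u\to v$, then
\[
\tp(b_u,b_v)=\tp(A_0(u),A_1(v))=\pi_{uv}(e).
\]
So $(\pi_{uv}(e))_{u\to v}\in\mathcal{A}$ for every $e\in E_V$. A compact convex set contains the
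barycenter of any Radon probability measure on it. Integrating against the measure $m$ of Theorem
\ref{thm:derandom}, and recalling that $D$ has no loops, we get
$(\lambda)_{u\to v}\in\mathcal{A}$.

Conversely, suppose $T^R$ admits $D$, and let $(a_i)$ be indiscernible in $\cU$. Applying the
hypothesis to the constant random elements, we obtain a measure $\theta$ such that
$\theta|_{x_ux_v}$ is the type $\tp(a_0,a_1)$ whenever $u\to v$. A realization of any type in the
support of $\theta$ is the required family.
\end{proof}

\section{From NSOP for $T$ to NSOP for $T^R$}\label{sec:SOP}

The proof of Theorem \ref{thm:SOP} has two steps.
\begin{enumerate}[$(1)$]
\item Theorem \ref{thm:derandom} lets us replace a chain in $T^R$ by a chain of pairs that is
obtained by choosing an indiscernible sequence of $T$ at random. Lemma \ref{lem:pairs} provides
the order on pairs.
\item If $T$ is NSOP, then no closed preorder of $T^R$ has a strict chain of this special form.
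This is Proposition \ref{prop:average}.
\end{enumerate}

\begin{lemma}\label{lem:pairs}
Let $\preceq$ be a preorder on a set. Declare $(f,g)\sqsubseteq(f',g')$ if
\[
(f\preceq f'\text{ and }g\preceq g')\quad\text{or}\quad(f\preceq g'\text{ and }g\preceq f').
\]
Then $\sqsubseteq$ is a preorder. Moreover, if $f\preceq g'$, $g\preceq f'$ and
$g'\not\preceq f$, then $(f,g)\sqsubseteq(f',g')$ and $(f',g')\not\sqsubseteq(f,g)$.
\end{lemma}

\begin{proof}
Only the last assertion needs comment. Suppose $(f',g')\sqsubseteq(f,g)$. Then either
$g'\preceq f$ directly, or $f'\preceq f$ and $g'\preceq g$. In the second case
$g'\preceq g\preceq f'\preceq f$. Both cases contradict the hypothesis.
\end{proof}

For step $(2)$ we use the measurability of analytic sets and the Jankov--von Neumann
uniformization theorem \cite[Theorems 21.10 and 18.1]{Kec}, in the following form.

\begin{fact}\label{fact:selection}
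Let $E$ and $Y$ be compact metrizable spaces, let $m$ be a Borel probability measure on $E$, and
let $A\subseteq E\times Y$ be analytic. Then the projection of $A$ to $E$ is $m$-measurable. If it
has full measure, then there is a Borel map $h\colon E\to Y$ with $(e,h(e))\in A$ for almost all
$e$.
\end{fact}

Call $\cR\subseteq\kM_{xy}$ \textbf{transitive} if $\theta|_{xz}\in\cR$ whenever
$\theta\in\kM_{xyz}$ satisfies $\theta|_{xy}\in\cR$ and $\theta|_{yz}\in\cR$. By Fact
\ref{fact:law}, this says that $\law(f,g)\in\cR$ is a transitive relation on tuples from $\cC$.

\begin{proposition}\label{prop:average}
Suppose $T$ is NSOP, and $\cL$ and $x$ are countable. Let $E$ be the space of types of
indiscernible sequences of $x$-tuples in $\cU$, and let $p\colon E\to S_{xy}$ be the restriction
to the first two terms. Let $m$ be a Borel probability measure on $E$ and let $\Lambda=p_*m$. Then
every closed transitive set $\cR\subseteq\kM_{xy}$ containing $\Lambda$ also contains
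$\Lambda^{\op}$.
\end{proposition}

\begin{proof}
The spaces $E$, $S_{xy}$ and $S_{xyz}$ are compact and metrizable. Fix a compatible metric $d$ and
a countable base $\mathcal{B}$ for $S_{xy}$. For $e\in E$ and $\alpha<\omega_1$, define closed
sets $C_\alpha(e)\subseteq S_{xy}$ by
\[
C_0(e)=\{p(e)\},\qquad C_{\alpha+1}(e)=C_\alpha(e)\circ C_\alpha(e),\qquad
C_\delta(e)=\overline{\textstyle\bigcup_{\alpha<\delta}C_\alpha(e)}\quad(\delta\text{ a limit}).
\]
Let $C_\alpha=\{(e,q):q\in C_\alpha(e)\}$.\medskip

\noindent\textit{Claim 1.} The sets $C_\alpha$ are analytic and increase with $\alpha$.

\noindent\textit{Proof.} The set $C_0$ is closed. The set $C_{\alpha+1}$ is a continuous image of
the intersection of two continuous preimages of $C_\alpha$. For a limit $\delta$, we have
$(e,q)\in C_\delta$ if and only if, for every $U\in\mathcal{B}$, either $q\notin U$ or
$C_\alpha(e)\cap U\neq\emptyset$ for some $\alpha<\delta$. Analytic sets are closed under all of
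these operations.

For the second assertion, we show $C_\alpha(e)\subseteq C_\alpha(e)\circ C_\alpha(e)$ by
induction. For $\alpha=0$, this is witnessed by three terms of an indiscernible sequence realizing
$e$. The successor step holds because $\circ$ is monotone. For a limit $\delta$, the closed set
$C_\delta(e)\circ C_\delta(e)$ contains $C_\alpha(e)\circ C_\alpha(e)\supseteq C_\alpha(e)$ for
all $\alpha<\delta$, and hence contains $C_\delta(e)$.\clqed\medskip

A \emph{selection} of $C_\alpha$ is a Borel map $h\colon E\to S_{xy}$ with $h(e)\in C_\alpha(e)$
for $m$-almost all $e$.\medskip

\noindent\textit{Claim 2.} If $h$ is a selection of $C_\alpha$, then $h_*m\in\cR$.

\noindent\textit{Proof.} We use induction on $\alpha$. If $\alpha=0$, then $h_*m=\Lambda$.

Let $h$ be a selection of $C_{\alpha+1}$. The set
\[
\{(e,t)\in E\times S_{xyz}:\ t|_{xz}=h(e),\ t|_{xy}\in C_\alpha(e),\ t|_{yz}\in C_\alpha(e)\}
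\]
is analytic, and almost all of its sections are nonempty. Let $k\colon E\to S_{xyz}$ be given by
Fact \ref{fact:selection}, and let $\theta=k_*m$. By induction, $\theta|_{xy}$ and $\theta|_{yz}$
lie in $\cR$. So $h_*m=\theta|_{xz}\in\cR$ by transitivity.

Finally, let $h$ be a selection of $C_\delta$, where $\delta$ is a limit, and choose an increasing
sequence $(\alpha_n)_{n\geq 1}$ cofinal in $\delta$. Let $r_n(e)$ be the distance from $h(e)$ to
$C_{\alpha_n}(e)$. By Claim 1, $r_n\to 0$ almost everywhere. For each real $\epsilon$, the set
$\{e:r_n(e)<\epsilon\}$ is the projection of an analytic set. So $r_n$ is $m$-measurable, and we
may change it on a null set to make it Borel. By Fact \ref{fact:selection}, there is a selection
$h_n$ of $C_{\alpha_n}$ with $d(h_n(e),h(e))<r_n(e)+1/n$ almost everywhere. Then $h_n\to h$ almost
everywhere, so $(h_n)_*m\to h_*m$ by dominated convergence. By induction $(h_n)_*m\in\cR$, and
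$\cR$ is closed.\clqed\medskip

For each $U\in\mathcal{B}$, the function
\[
\alpha\mapsto m(\{e:C_\alpha(e)\cap U\neq\emptyset\})
\]
is nondecreasing from $\omega_1$ to $[0,1]$, and hence eventually constant. As $\mathcal{B}$ is
countable, there is an $\alpha<\omega_1$ from which all of these functions are constant. Then, for
almost all $e$, the closed sets $C_\alpha(e)\subseteq C_{\alpha+1}(e)$ meet the same members of
$\mathcal{B}$, and so are equal. For such $e$, the set $C_\alpha(e)$ is closed and transitive and
contains $p(e)$. By Lemma \ref{lem:closedSOP}, it contains $p(e)^{\op}$. Thus
$e\mapsto p(e)^{\op}$ is a selection of $C_\alpha$, and Claim 2 gives $\Lambda^{\op}\in\cR$.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:SOP}}}]
If $\rho$ and $(a_i)$ witness SOP in $T$, then $\Eb[\rho]$ and the constant random elements with
values $a_i$ witness SOP in $T^R$.

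For the converse, suppose $T$ is NSOP while $T^R$ has SOP, witnessed by $\rho(x,y)$ and an
indiscernible sequence $(f_i)$. By Fact \ref{fact:law} and Stone--Weierstrass, $\rho$ is a uniform
limit of polynomials in formulas $\Eb[\varphi(x,y)]$. So it is a definable predicate in the
randomization of a reduct of $T$ to a countable language. This reduct is still NSOP, and so we may
assume that $\cL$ is countable.

Write $f\preceq g$ for $\rho(f,g)=0$, and let $\sqsubseteq$ be the preorder on pairs from Lemma
\ref{lem:pairs}. Set
\[
\cR=\{\law((f,g),(f',g')):(f,g)\sqsubseteq(f',g')\}.
\]
The relation $\sqsubseteq$ is a closed condition on types, so $\cR$ is closed and transitive.

Let $\lambda=\law(f_0,f_1)$, and let $m$ be given by Theorem \ref{thm:derandom} for $V=\{0,1\}$.
Let $\Lambda$ be the law of $(A_0,A_1)$ under $m$, and choose $((f,g),(f',g'))$ in $\cC$ with law
$\Lambda$. Then
\[
\law(f,g')=(\pi_{01})_*m=\lambda\quad\text{and}\quad\law(g,f')=(\pi_{10})_*m=\lambda.
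\]
Hence $f\preceq g'$, $g\preceq f'$ and $g'\not\preceq f$. By Lemma \ref{lem:pairs},
$\Lambda\in\cR$ and $\Lambda^{\op}\notin\cR$. This contradicts Proposition \ref{prop:average},
applied to pairs of $x$-tuples.
\end{proof}

\section{Related properties and examples}\label{sec:more}

\subsection{The classical strict order property}

Suppose $T$ is discrete. Classically, $T$ has the strict order property if some formula defines a
preorder with an infinite strict chain. This is Definition \ref{def:SOP} with $\rho$ required to
be a formula. We show that Question \ref{ques:BY}$(b)$ also has a positive answer when formulas
are required on both sides.

Here we use the language $\cL^R$ of \cite{BYK}, in which the auxiliary sort consists of events and
$\ev{\varphi(f)}$ is the event that $\varphi(f)$ holds. Every event in $\cC$ has the form
$\ev{f=g}$. So we may replace each event variable, free or bound, by two variables of the main
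sort.

\begin{lemma}\label{lem:finitary}
Let $T$ be discrete and let $\Phi(w)$ be an $\cL^R$-formula. Then there is a finite clopen
partition of $S_w$ such that $\Phi(g)$ is determined by the measures that $\law(g)$ gives to its
cells.
\end{lemma}

\begin{proof}
We use induction on $\Phi$. Atomic formulas and connectives present no difficulty. Suppose
$\Phi(h,g)$ is determined by the vector $(\Pb\ev{\delta_i(h,g)})_{i<k}$, where the formulas
$\delta_i(u,w)$ form a partition. By the fullness and event axioms of \cite{BYK}, a vector
$(t_i)_{i<k}$ arises from some $h\in\cC$ if and only if the sure event can be partitioned into
events $B_i\subseteq\ev{\exists u\,\delta_i(u,g)}$ with $\Pb(B_i)=t_i$. As the algebra of events
is atomless, this depends only on the joint distribution of the events
$\ev{\exists u\,\delta_i(u,g)}$. That distribution therefore determines $\sup_u\Phi(u,g)$ and
$\inf_u\Phi(u,g)$.
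\end{proof}

\begin{theorem}\label{thm:discrete}
A discrete theory $T$ has the classical strict order property if and only if $T^R$ has SOP
witnessed by an $\cL^R$-formula.
\end{theorem}

\begin{proof}
If $\varphi(x,y)$ defines a preorder with an infinite strict chain, then
$\Pb\ev{\neg\varphi(x,y)}$ witnesses SOP in $T^R$.

Conversely, let an $\cL^R$-formula $\rho(x,y)$ and an indiscernible sequence $(f_i)$ witness SOP,
and let $\lambda=\law(f_0,f_1)$. Define $\preceq$ and $\sqsubseteq$ as in the proof of Theorem
\ref{thm:SOP}. By Lemma \ref{lem:finitary}, there is a finite clopen partition $\cQ$ of $S_{xy}$
such that both $\rho(f,g)$ and $\rho(g,f)$ are determined by the restriction of $\law(f,g)$ to
$\cQ$. Apply Lemma \ref{lem:finite} to $\cQ$ with $V=\{0,1\}$. Let $I$ be the finite set of
colorings $c$ with $P(c)>0$. For $c\in I$, let $(A^c_s)_{s<\omega}$ realize $e_c$, and set
$B_s=(A^c_s)_{c\in I}$.

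Partition an atomless probability space into events $\Omega_c$ of probability $P(c)$. Given a
tuple $B=(B^c)_{c\in I}$ from $\cU$ of the same shape as $B_0$, let $[B]$ be the random pair that
takes the value $B^c$ on $\Omega_c$. The relation $[B]\sqsubseteq[B']$ is a preorder on such
tuples. It depends only on which cells of $\cQ$ contain the finitely many types
$\tp(B^c(u),B'^c(v))$, so it is defined by an $\cL$-formula.

Fix $s<t$, and write $[B_s]=(f,g)$ and $[B_t]=(f',g')$. Since the cells are closed, Lemma
\ref{lem:finite} shows that $\law(f,g')$ and $\law(g,f')$ both agree with $\lambda$ on $\cQ$. So
$f\preceq g'$, $g\preceq f'$ and $g'\not\preceq f$. By Lemma \ref{lem:pairs}, $(B_s)_{s<\omega}$
is a strict chain.
\end{proof}

\subsection{Examples}

An NSOP$_n$ theory is NSOP, since a transitive relation that holds along a directed cycle also
holds on each reversed edge. Simple theories are NSOP$_3$ \cite{Sh}. So, by Theorem
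\ref{thm:SOPn}, the randomization of the random graph is NSOP$_3$, and hence NSOP, although it has
TP$_2$. This gives a proof of the negative answer to Question \ref{ques:BY}$(a)$. Likewise, the
generic triangle-free graph is SOP$_3$ and NSOP$_4$ \cite{Sh}, and so the same is true of its
randomization.

Theorem \ref{thm:admit} covers more than cycles of length at least $3$. A theory admits the
directed $2$-cycle exactly when it is stable, so we recover the preservation of stability from
\cite{BYK,BYRV}. The theorem also applies to the real-valued properties NSOP$_r$ of Mutchnik
\cite{Mu2}, which are defined by requiring every definable relation with an infinite chain to
contain a homomorphic copy of a fixed directed graph.

\subsection{Final note}

Theorem \ref{thm:derandom} controls only the laws of pairs of terms. It does not address
properties defined by the consistency of infinitely many instances of a formula along a tree or
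an array. In particular, we make no claim about NSOP$_1$ or NSOP$_2$ for $T^R$, and the failure of
preservation for simplicity shows that some properties of this kind do not transfer.

\end{document}
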